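\documentclass[aps,prl,twocolumn,showpacs]{revtex4}
\usepackage{amsmath}
\begin{document}

\title{Onset of oscillations and their spatial instabilities in a
shallow fluidized bed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive oscillations of a thin gas-fluidized granular layer, of the
kind observed by Clark, Tsimring and Aranson (2000), from two-fluid
equations with a free surface. The three-dimensional stability problem
is solved exactly. The layer is linearly stable for all viscosities and
damping rates if and only if its thickness does not exceed
$3.603\,a^2/(ng)$, where $a$ is the sound speed of the granular phase
and $n$ is the exponent of the drag law. For weak damping, a thicker
layer undergoes a long-wave Hopf bifurcation, which is supercritical
near the critical thickness. We obtain the corresponding
Ginzburg-Landau equation, coupled to the conservation of mass, and show
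that outside narrow resonance windows the uniform oscillation is
Benjamin-Feir unstable from its onset. We also find the amplitude at
which it excites Faraday waves at half its frequency.
\end{abstract}

\pacs{45.70.Qj, 47.55.Lm, 47.54.-r}
\maketitle

A bed of grains supported by a rising gas seldom stays uniform
\cite{jackson,AT}. In an unbounded bed, particle inertia amplifies
voidage waves \cite{AJ,batchelor}, and the instability may be convective
or absolute \cite{NCG}. Linear stability has also been studied for
bounded beds \cite{MWJ,MC}. Very shallow beds behave more regularly than
deep ones. They oscillate at a frequency of order $(g/h)^{1/2}$, where
$h$ is the thickness. Hiby \cite{hiby} and Verloop and Heertjes
\cite{VH} estimated this frequency from the dependence of the drag on
the voidage.

Clark, Tsimring and Aranson \cite{CTA} found that in a wide layer these
oscillations form disordered spirals, and that slower, shorter waves
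appear at high flow rates. They modeled the layer as a single oscillator
with a postulated lag of the drag force, and left open the derivation of
the model and its extension in space. They also conjectured that the
short waves are Faraday waves. Later work on shallow beds has
concentrated on patterns forced by a pulsed gas flow
\cite{li,martin}. In this paper we derive the oscillation and both of
its spatial instabilities from one set of continuum equations with a
steady gas supply and no lag in the drag. The linear results are exact
and hold for general constitutive laws. The nonlinear results are
small-amplitude expansions for a weakly damped layer.

We use the two-fluid equations \cite{AJ,jackson} for an incompressible,
inertialess gas obeying Darcy's law. Let $\phi_0$ be the solid fraction
of the uniform bed, $w=\phi_0/\phi$ the dilation, and ${\bf v}$ the
grain velocity. The gas pressure $p$ and the particle pressure $P$ are
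divided by the density of the uniform bed, and $\Pi=p+P$. With a dot
for the derivative following the grains,
\begin{gather}
\dot w=w\nabla\cdot{\bf v},\qquad
\dot{\bf v}+\gamma_0{\bf v}=-w\nabla\Pi-g{\bf e}_z,\label{mom}\\
\nabla\cdot\left({\bf v}-\frac{Uw}{gf(w)}\nabla p\right)=0 .\label{gas}
\end{gather}
Here $U$ is the supplied gas flux and $f(w)$ is the drag on grains at
rest in units of their weight, so $f(1)=1$. We put $n=-f'(1)>0$. At the
plate $z=0$, $v_z=0$ and the gas flux is $U$. At the upper surface,
which moves with the grains, $p=P=0$.

The model contains two simplifications. Shear stresses are represented
by the friction $\gamma_0>0$. The uniform state carries no particle
stress, which allows it to end at a sharp surface. Otherwise
$P(w,\dot w)$ is general, and for small $\theta=w-1$ we write
$P=-a^2(\theta+\alpha\dot\theta)$, where $a>0$ is the sound speed and
$\alpha a^2>0$ is the longitudinal kinematic viscosity. We measure
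lengths in units of $h$ and time in units of $h/a$. The main parameters
are then $\alpha$ and
\begin{equation}
\kappa=\frac{ngh}{2a^2},\qquad \gamma=\gamma_0+\frac gU .
\end{equation}

Consider perturbations proportional to $e^{\lambda t}$ with horizontal
wavenumber $k$, and let $D=1+\alpha\lambda$. Equations
(\ref{mom}),(\ref{gas}) give $\lambda\theta=\nabla\cdot{\bf v}$ and
\begin{align}
(\lambda+\gamma_0){\bf v}&=-\nabla(p'-D\theta)+g\theta{\bf e}_z,
\label{l1}\\
\nabla^2p'&=(g/U)\lambda\theta+(n+1)g\theta_z .\label{l2}
\end{align}
The modes with $\theta\equiv0$ have $\lambda=-\gamma_0$ or are gravity
waves, $\lambda(\lambda+\gamma_0)=-gk\tanh k$. None of them grows. For
the other modes we take the divergence of Eq.~(\ref{l1}) and use
Eq.~(\ref{l2}):
\begin{equation}
(\lambda^2+\gamma\lambda)\theta=D\nabla^2\theta-2\kappa\theta_z .
\label{th}
\end{equation}
The boundary conditions close as well. At the top $\theta=0$. At the
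plate the fixed flux gives $p'_z=(n+1)g\theta$, so $v_z=0$ becomes
$D\theta_z=2\kappa\theta$. Conversely, a non-decaying $\theta$
determines $p'$ and ${\bf v}$, because the homogeneous problem for $p'$
is that of the damped gravity waves.

In terms of the depth $x=1-z$, the solution is
$\theta=e^{-Kx}\sin qx$, with
\begin{gather}
K=\kappa/D=-q\cot q,\label{Kq}\\
F(\lambda)\equiv\lambda^2+\gamma\lambda+D(k^2+K^2+q^2)=0 .\label{disp}
\end{gather}
If $k^2+q^2$ is dropped, this becomes
$(1+\alpha\lambda)(\lambda^2+\gamma\lambda)+\kappa^2=0$, which has
exactly the form of the dispersion equation of Ref.~\cite{CTA}. The
viscosity of the granular phase thus plays the part of the lag
postulated there. Setting $\lambda=i\omega$ and $k=0$ gives the neutral
surface explicitly, with the complex number $q$ as parameter:
\begin{equation}
\frac{1+i\alpha\omega}{\kappa}=-\frac{\tan q}{q},\qquad
\frac{\omega^2-i\gamma\omega}{\kappa}=-\frac{2q}{\sin2q}.
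\label{neutral}
\end{equation}

We now locate all the non-decaying roots, ${\rm Re}\,\lambda\ge0$. For
these ${\rm Re}\,K>0$ and $|K|\le\kappa$. Integrals without limits run
over $0<x<1$. For $V=\sin qx$ define
\[
R=\frac{\int|V'|^2}{\int|V|^2}\ge\frac{\pi^2}{4},\qquad
B=\frac{|V(1)|^2}{\int|V|^2}.
\]
Since $V'(1)=-KV(1)$, integration by parts gives $q^2=R+KB$. Hence
\begin{equation}
F=\lambda^2+\gamma\lambda+D(k^2+R)+\kappa^2/D+\kappa B .\label{F}
\end{equation}
This is positive for real $\lambda\ge0$, so any instability is
oscillatory. The imaginary part of $F=0$ then yields the exact relation
\begin{equation}
2\,{\rm Re}\,\lambda=\alpha\,(|K|^2-R-k^2)-\gamma .\label{rate}
\end{equation}
A non-decaying mode therefore needs $|K|^2>R$.

This condition sets a minimal thickness. Let $\xi_*=4.49341$ be the
first positive root of $\tan\xi=\xi$. At this point $\sin\xi/\xi$ takes
its least value, which equals $\cos\xi_*$. Write $2q=\xi+i\eta$ with
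$\xi\ge0$. Direct evaluation gives
\begin{gather*}
R=|q|^2\frac{1+\rho_1}{1-\rho_1},\qquad
|K|^2=|q|^2\frac{1+\rho_2}{1-\rho_2},\\
\rho_1=\frac{\sin\xi}{\xi}\frac{\eta}{\sinh\eta},\qquad
\rho_2=\frac{\cos\xi}{\cosh\eta}.
\end{gather*}
Thus $|K|^2>R$ means $\rho_2>\rho_1\ge\cos\xi_*$. The condition
${\rm Re}\,K>0$ reads $\xi\sin\xi+\eta\sinh\eta<0$, so $\xi>\pi$.

We claim that $|2q|\ge\xi_*$. Only the case $\pi<\xi<\xi_*$ needs an
argument. There $\rho_2>\rho_1$ gives
$\xi\cot\xi<\eta\coth\eta\le1+\eta^2/3$. On the same interval the
derivative of $\xi\cot\xi+\xi^2/3$ is at most $1/2-\xi/3<0$, so this
function exceeds its end value $1+\xi_*^2/3$. The two inequalities give
$\xi^2+\eta^2>\xi_*^2$, as claimed. Combining the bounds on $|q|$ and
$\rho_2$, we find that every non-decaying mode has
\begin{equation}
\kappa\ge|K|>\kappa_c=-\frac{\xi_*}{2}\cot\frac{\xi_*}{2}=1.80167 .
\label{kc}
\end{equation}

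The bound is sharp. For $\alpha,\gamma\to0$, $q$ is real and
$\lambda\to\pm i(k^2+\kappa^2+q^2)^{1/2}$. The lowest root of
Eq.~(\ref{Kq}) lies in $(\pi/2,\pi)$ and increases with $\kappa$. It has
$\rho_2>\rho_1$, that is $\kappa^2>R$, exactly when $2q>\xi_*$, or
$\kappa>\kappa_c$. It also has $R<\pi^2$, whereas the higher roots have
$q>3\pi/2$ and $R>14$. By Eq.~(\ref{rate}), a weakly damped layer with
any $\kappa>\kappa_c$ first loses stability to the lowest mode at $k=0$,
when $\gamma$ falls below
\begin{equation}
\gamma_c\simeq\alpha(\kappa^2-R).\label{gc}
\end{equation}
Raising the airflow lowers $\gamma$. In dimensional form, the critical
thickness and the frequency at that thickness are
\begin{equation}
h_c=3.603\,\frac{a^2}{ng},\qquad \omega^2=2.302\,\frac{ng}{h_c}.
\label{hc}
\end{equation}
The second relation contains neither the elasticity nor the viscosity.

For layers with $\kappa\le\pi\kappa_c$, the onset is at $k=0$ for
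arbitrary damping. To show this, take a neutral root $\lambda=i\omega$,
$\omega>0$, and put $\beta=\arg D$. Then $|K|=\kappa\cos\beta$, so
$\cos\beta>1/\pi$ by Eq.~(\ref{kc}). Equation (\ref{Kq}) gives
\[
E\equiv\frac{dq^2}{dK}=\frac{2(B+R/K)}{1+B+K+R/K}.
\]
The real part of the denominator is at least $1+\pi\cos\beta>2$, whence
$\kappa|E|\le\kappa B+\pi R$. The real part of Eq.~(\ref{F}) gives
$\omega^2=k^2+R+|K|^2+\kappa B$. Since $|K|^2>R$, the number
$2\omega^2-\kappa(B+|E|)$ is positive. Differentiating
Eq.~(\ref{disp}) and using Eq.~(\ref{rate}), we get
\[
\omega F'=2i\omega^2+\kappa\sin\beta\,e^{-i\beta}
(2i|K|\sin\beta+B-E).
\]
Both ${\rm Im}(\omega F')$ and
${\rm Re}(e^{-i\beta}\omega F')/\sin\beta$ are bounded below by that
positive number. It follows that
$\partial\lambda/\partial\gamma=-i\omega/F'$ and
$\partial\lambda/\partial k^2=-D/F'$ have negative real parts.

Growing roots satisfy $|D|<\kappa/\kappa_c$, so they can appear or
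disappear only by crossing the imaginary axis. Their number therefore
never increases with $\gamma$ or $k^2$, and by Eq.~(\ref{rate}) it is
zero for $\gamma\ge\alpha\kappa^2$. At given $\kappa$ and $\alpha$ there
is thus at most one threshold $\gamma_c$. At the threshold only $k=0$ is
neutral, and the roots cross transversally.

We turn to the nonlinear dynamics near threshold for small $\alpha$,
with $\gamma=O(\alpha)$. A nonlinear stress law is now needed. Following
the idea of Foscolo and Gibilaro that the elasticity of a fluidized bed
originates in the drag \cite{FG}, we take
\begin{equation}
P=(u+\alpha\dot u)/n,\qquad u=f(w)-1 .\label{closure}
\end{equation}
The drag law enters through the expansion
\[
s\equiv n(1-w)=u-c_2u^2+c_3u^3+\dots,
\]
and we assume
\begin{equation}
0<c_2\le1,\quad c_3\ge c_2^2,\quad 5(c_3-c_2^2)+\frac1n\ge\frac13 .
\label{class}
\end{equation}
Put $\tau=1/n$. The conditions hold for every power law $f=w^{-n}$ with
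$n\ge1$, for which $c_2=(1+\tau)/2$ and $c_3-c_2^2=(1-\tau^2)/12$. The
law of Ref.~\cite{CTA} is $n=1$. They also hold at every $\phi_0$ for
the Kozeny-Carman law $f\propto\phi/(1-\phi)^3$. In that case
$n=(1+2\phi_0)/(1-\phi_0)$, $c_2=1-(1-\tau)^2/3$ and
$c_3-c_2^2=(1-\tau)^2(2+4\tau+3\tau^2)/27$.

There are two slow fields: the complex amplitude $A$ of the oscillation,
and the mass per unit area $M=1+\delta$. We use the scaling
$A\sim\nabla\sim\epsilon$, $\delta\sim\partial_t\sim\epsilon^2$, with
$\epsilon\to0$ at fixed damping. The mean horizontal velocity is
$O(\epsilon^3)$ and does not act on $A$ at leading order. Isotropy, phase
invariance and conservation of mass then leave
\begin{align}
A_t&=(\sigma+\sigma_M\delta)A+d\nabla^2A-\ell|A|^2A,\label{GL}\\
\delta_t&=(g/\gamma_0)\nabla^2(\delta+r|A|^2),\label{mass}
\end{align}
with ${\rm Re}\,\sigma\simeq(\gamma_c-\gamma)/2$. Systems of this form
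are known in general \cite{MCox,gauss}. What we need are the
coefficients for the bed.

From here on $q$ is the lowest real root of $q\cot q=-\kappa$, and
\begin{gather*}
\omega^2=\kappa^2+q^2,\quad \mu=\omega^2/\kappa,\quad
\psi=e^{-\kappa x}\sin qx,\\
J=\textstyle\int\sin^2qx=(1+1/\mu)/2 .
\end{gather*}
Note that $\sin q=q/\omega$ and $\cos q=-\kappa/\omega$. A column of
mass $M$ has $q\cot qM=-\kappa$. Together with Eqs.~(\ref{disp}) and
(\ref{rate}), this gives at leading order in $\alpha$
\begin{equation}
d=\frac\alpha2-\frac{i}{2\omega},\qquad
{\rm Im}\,\sigma_M=-\frac{q^2}{2\omega J}.\label{d}
\end{equation}
The real parts of $\sigma_M$ and $\ell$ are $O(\alpha)$, since the
undamped vertical motion is reversible.

To find $\ell$, consider horizontally uniform motion. Label the grains
by their depth $x$ at rest, and write their height as $Z=1-x-y/n$.
Equation (\ref{gas}) integrates to $-wp_z=gf(1-Z_t/U)$, and
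Eq.~(\ref{mom}) becomes
\begin{equation}
y_{tt}+(\gamma+gu/U)y_t=-(u+\alpha u_t)_x-2\kappa u,\label{col}
\end{equation}
with $y_x=-s$, $u(0)=0$ and $y(1)=0$. Without damping,
$s_{tt}=u_{xx}+2\kappa u_x$, with $u_x+2\kappa u=0$ at $x=1$. The time
average of Eq.~(\ref{col}) shows that $u$ has zero mean. We therefore set
\[
u=Ae^{-\kappa x}V(x)e^{i\Omega t}+c_2A^2\chi(x)e^{2i\Omega t}
+{\rm c.c.}+\dots,
\]
where $V=\sin qx+|A|^2V_1$. The second harmonic obeys
$\chi''+2\kappa\chi'+4\omega^2\chi=4\omega^2\psi^2$. The solution with
$\chi(0)=0$ and $\chi'(1)+2\kappa\chi(1)=0$ is
\begin{gather}
\chi=\psi^2+\frac{q}{2\kappa}e^{-2\kappa x}\sin2qx
+Ce^{-\kappa x}\sin Qx,\label{chi}\\
Q^2=4\omega^2-\kappa^2,\quad
C=\frac{q^2e^{-\kappa}}{\kappa(\kappa\sin Q+Q\cos Q)}.\nonumber
\end{gather}
The detuning $\Delta=\kappa+Q\cot Q$ vanishes when $2\omega$ is itself
an eigenfrequency, and we exclude these resonances.

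With $H=3c_3\psi^2-2c_2^2\chi$, the first harmonic obeys
\begin{equation}
V''+[\Omega^2(1+|A|^2H)-\kappa^2]V=0,\label{V}
\end{equation}
with $V(0)=0$ and $V'(1)=-\kappa V(1)$. Projection on $\sin qx$ gives the
frequency shift, and hence
\begin{equation}
{\rm Im}\,\ell=\frac{\omega}{2J}\int H\sin^2qx .\label{li}
\end{equation}
This integral is elementary. The first term of $\chi$ contributes to
$\int\chi\sin^2qx$ the amount
\[
I=\int e^{-2\kappa x}\sin^4qx
=\frac{q^4[3\mu(1-e^{-2\kappa})+2\kappa e^{-2\kappa}]}
{4\omega^4(\kappa^2+4q^2)} .
\]
The second contributes $I/2+q^4e^{-2\kappa}/(4\kappa\omega^4)$, on
integrating by parts. The third contributes
$-Cq^2e^{-\kappa}\sin Q/(4\kappa\omega^2)$. Altogether,
\begin{equation}
\int H\sin^2qx=3(c_3-c_2^2)I
-\frac{c_2^2q^4e^{-2\kappa}}{2\omega^6}
\Big(\mu-\frac{\mu^2}{\Delta}\Big).\label{H}
\end{equation}

To find $r$, integrate the horizontal momentum balance over the depth
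and average over a period. Inertia is of higher order in $\epsilon$, so
the mass flux is $-\gamma_0^{-1}\nabla\langle\int\Pi\,dz\rangle$. By the
vertical momentum balance, the averaged pressure integral over the
column is
\[
\Big\langle\int\Pi\,dz\Big\rangle
=\int_0^M\big(g\langle Z\rangle-\langle Z_t^2\rangle\big)dx .
\]
The mean dilation is $\langle w\rangle=1+2c_2|A|^2\psi^2/n$, and
$y\simeq AYe^{i\Omega t}+{\rm c.c.}$ with
$Y=\omega^{-1}e^{-\kappa x}\sin q(1-x)$. Using $g=2\kappa/n$, we obtain
Eq.~(\ref{mass}) with
\[
nr=2c_2\int x\psi^2-\mu\int Y^2 .
\]
The relations $Y'=-\psi$ and $\psi'+2\kappa\psi=\omega^2Y$ imply
\[
[x(\psi^2+\omega^2Y^2)+Y\psi-\kappa Y^2]'=2\omega^2Y^2-4\kappa x\psi^2 .
\]
Integrating this identity and using $c_2\le1$, we find
\begin{equation}
-nr=2(1-c_2)\!\int\! x\psi^2+\frac{\psi(1)^2}{2\kappa}
+\frac{Y(0)^2}{2}>\frac{q^2}{2\omega^4}.\label{r}
\end{equation}
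Thus $r<0$: grains collect where the oscillation is strong, and by
Eq.~(\ref{d}) they lower its frequency there.

We can now test the uniform oscillation $A_0$. Put
$A=A_0(1+\rho+i\varphi)$ and linearize Eqs.~(\ref{GL}),(\ref{mass}). At
wavenumber $k$, the real $3\times3$ matrix acting on
$(\rho,\varphi,\delta)$ has the determinant
\[
-\frac{gk^4}{\gamma_0}\Big\{|d|^2k^2
+2|A_0|^2\,{\rm Re}[\bar d(\ell+r\sigma_M)]\Big\}.
\]
If it is positive, there is a positive eigenvalue. As $\alpha\to0$,
Eqs.~(\ref{d}),(\ref{li}) give
${\rm Re}[\bar d(\ell+r\sigma_M)]\to-\Lambda/(4J)$, where
\[
\Lambda=\int H\sin^2qx-rq^2/\omega^2 .
\]
For $\Lambda>0$ the oscillation is therefore unstable in the band
\begin{equation}
0<k^2<2\omega^2\Lambda|A_0|^2/J .\label{band}
\end{equation}

It remains to find the sign of $\Lambda$. For $\kappa\ge\kappa_c$ we
have $\mu=-2q/\sin2q>4.6$ and $2\kappa+1-\mu=\mu(\rho_2-\rho_1)\ge0$.
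Hence $\mu e^{-2\kappa}\le(2\kappa+1)e^{-2\kappa}<0.13$, and
\[
3I>\frac98\,\mu(1-e^{-2\kappa})\frac{q^4}{2\omega^6}
>\frac{5q^4}{2\omega^6}.
\]
Equations (\ref{class}), (\ref{H}) and (\ref{r}) now give
\begin{equation}
\frac{2\omega^6}{q^4}\Lambda>\frac15
+\frac{c_2^2\mu^2e^{-2\kappa}}{\Delta}.\label{Lam}
\end{equation}
So $\Lambda>0$, except possibly in the windows
$-5\mu^2e^{-2\kappa}<\Delta\le0$ next to the resonances, which narrow
exponentially with $\kappa$. The critical thickness lies outside them,
since there $\Delta=-3.38$ and $5\mu^2e^{-2\kappa}=2.89$. For every drag
law in the class (\ref{class}) and every thickness above $h_c$ outside
these windows, the uniform oscillation of a sufficiently weakly damped
layer is Benjamin-Feir unstable as soon as it appears.

Near $h_c$ the bifurcation is supercritical. By Eq.~(\ref{gc}),
$\gamma/\alpha\to0$ there, so we may drop the friction terms in
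Eq.~(\ref{col}). Multiplying it by $e^{2\kappa x}y_t$ and integrating,
we get
\[
\frac{d}{dt}\int e^{2\kappa x}\Big(\frac{y_t^2}{2}+\int_0^su\,ds\Big)
=-\alpha\int e^{2\kappa x}y_tu_{xt}.
\]
The energy on the left equals $2J|A|^2$ at leading order. Over a period,
$\langle y_tu_{xt}\rangle=-\langle y_{tt}u_x\rangle
=\langle u_x^2+2\kappa uu_x\rangle$. With
$G[V]=\int(V'^2-\kappa^2V^2)$, it follows that
\begin{equation}
J\frac{d|A|^2}{dt}=-\alpha|A|^2
\big(G[V]+c_2^2|A|^2G[e^{\kappa x}\chi]\big).\label{energy}
\end{equation}
At $\kappa_c$ we have $G[\sin qx]=0$, $q^2=\kappa^2+\kappa$ and
$\int x\sin2qx=0$. Therefore
\begin{align*}
G[V]&=2\kappa|A|^2\Big(\int V_1\sin qx-V_1(1)\sin q\Big)\\
&=\frac{\kappa\omega^2}{2q}|A|^2\int Hx\sin2qx ,
\end{align*}
where the second line comes from integrating Eq.~(\ref{V}) against
$x\cos qx$. The remaining integrals are elementary. With $q=2.24670$,
$Q=5.47072$, $C=0.18838$ and $J=0.6086$, they are
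$\int\psi^2x\sin2qx=0.01417$, $\int\chi x\sin2qx=0.05145$ and
$G[e^{\kappa x}\chi]=3.215$. Equation (\ref{energy}) then gives
\begin{equation}
{\rm Re}\,\ell=\alpha\,(0.116\,c_3+2.36\,c_2^2)>0 .\label{lr}
\end{equation}
The oscillation saturates mainly by feeding its damped second harmonic.

At larger amplitude the oscillation excites gravity waves. Let $b$ be the
horizontal label of a grain. We displace the grains from the uniform
motion $Z(x,t)$ by $(-X\sin kb,\ \zeta\cos kb)$, and denote the change of
$\Pi$ following a grain by $\varpi\cos kb$. Put
$L=\partial_t^2+\gamma_0\partial_t$ and $g_*=g+LZ$. The linearized
Eq.~(\ref{mom}) is
\[
LX=-k(w\varpi+g_*\zeta),\qquad L\zeta=\varpi_x-kg_*X .
\]
Since $w=-Z_x$, the sum and difference of these equations are
$e^{\pm kZ}(L\pm kg_*)(\zeta\pm X)=(e^{\pm kZ}\varpi)_x$. Both integrate
to the value of $\varpi$ at the plate, which gives the exact relation
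\begin{equation}
\int e^{kZ}(L+kg_*)(\zeta+X)=\int e^{-kZ}(L-kg_*)(\zeta-X).
\label{exact}
\end{equation}

Let the surface oscillate as $1+h_1\cos\omega t$, with
$h_1\sim\gamma_0$ small. A free gravity wave has
$\zeta\pm X=\pm S(t)e^{\pm k(1-x)}$. We treat short waves and drop terms
that are exponentially small in $k$, including the right side of
Eq.~(\ref{exact}). The subharmonic wavenumber is then
$k=\omega^2/(4g)=n\mu/8$, which exceeds $2.8$ for $n=5$. At first order
in $h_1$, the resonant corrections to the wave profile and to the weight
$e^{kZ}$ drop out, because $\partial_t^2+kg$ vanishes at the frequency
$\omega/2$. What remains is the resonant part of
\[
S_{tt}+\gamma_0S_t+k\Big(g+2k\int e^{-2kx}Z_{tt}\Big)S=0 .
\]
This is the Mathieu equation of the Faraday problem \cite{BU}. The
driving is the acceleration of the layer itself, averaged over the
penetration depth of the wave. Since
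$Z_{tt}=-\omega^2h_1\cos\omega t\,Y/Y(0)$, its amplitude is
$\omega^2h_1/[1+\omega^2/(4k(k+\kappa))]$. The subharmonic grows when
this amplitude exceeds $4g\gamma_0/\omega$, that is, when
\begin{equation}
kh_1>\frac{\gamma_0}{\omega}
\left[1+\frac{\omega^2}{4k(k+\kappa)}\right].\label{faraday}
\end{equation}
This threshold does not involve the nonlinear terms of the drag or
stress laws. It shows that the mechanism conjectured in Ref.~\cite{CTA}
operates in the two-fluid model.

The sequence obtained here is the one reported in Ref.~\cite{CTA}: an
oscillation with a frequency of order $(g/h)^{1/2}$, which is not
spatially coherent, followed by slower short waves. The agreement is
qualitative. For $h=0.65$ mm and an assumed $\phi_0=0.57$
($n\approx5$), Eq.~(\ref{hc}) gives 66 Hz, against the measured 35 Hz.
The purely viscous end of the neutral curve (\ref{neutral}) with
$\gamma=0$, at $2q=4.326-1.631i$, gives 41 Hz. The experimental layers,
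only a few grains deep, may thus be more strongly damped than our
nonlinear calculation assumes.

In summary, we have replaced the single-oscillator description of a
shallow fluidized bed by a spatially resolved theory. It yields the exact
spectrum, a sharp critical thickness and a long-wave Hopf onset. For weak
damping it also yields the amplitude equations, the Benjamin-Feir
instability and the Faraday threshold. In the Benjamin-Feir criterion the
destabilizing term is of order one, while the dissipative term is
$O(\alpha^2)$. Far beyond the Benjamin-Feir line, published simulations
of the Ginzburg-Landau equation show defect turbulence
\cite{CGL,CM,AK}. They do not include the mass field, and we have
established the instability of the uniform oscillation, not the turbulent
state that follows it. That state, and the nonlinear theory at strong
damping, remain to be studied.

\end{document}
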